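\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\K}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ssl}{\mathfrak{sl}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\begin{document}
\title[Solvability by counting coefficients]{Solvability of automorphism groups of finite-dimensional algebras by counting coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The automorphism group of a finite-dimensional complete intersection has a solvable identity component. This was conjectured by S.~Halperin and proved by M.~Schulze in the local case and by A.~Perepechko in general. We give a short proof, which also yields Schulze's criterion, Perepechko's description of its extremal cases, and Yau's solvability theorem. The main step is to substitute polynomials in one variable for the coordinates and to notice that some of the resulting equations are redundant.
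\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $\K$ of characteristic zero. Put $R=\K[\![x_1,\ldots,x_n]\!]$ and let $\mm$ be its maximal ideal. For a finite-dimensional algebra $S$, the derivations form the Lie algebra $\Der S$ of the algebraic group $\Aut S$. Hence the identity component $(\Aut S)^\circ$ is solvable exactly when $\Der S$ is.

M.~Schulze showed that a local algebra with few relations has this property.

\begin{theo}[Schulze, \cite{Schulze}]\label{criterion}
Let $S=R/I$ be finite-dimensional, with $I\subset\mm^l$ and $l\ge2$. If $\dim(I/\mm I)<n+l-1$, then $\Der S$ is solvable.
\end{theo}

A.~Perepechko calls such an algebra \emph{extremal} if instead $\dim(I/\mm I)=n+l-1$. He determined when solvability fails in this case.

\begin{theo}[Perepechko, \cite{Per}]\label{extremal}
For an extremal algebra $S=R/I$, the Lie algebra $\Der S$ is non-solvable if and only if $R$ has coordinates $x,y,z_1,\ldots,z_{n-2}$ in which
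\[
I=(x,y)^l+(w_2,\ldots,w_{n-1}),
\]
where $w_2,\ldots,w_{n-1}\in\mm^l$ form a regular sequence in $\K[\![z]\!]=\K[\![z_1,\ldots,z_{n-2}]\!]$. Equivalently,
\[
S\cong \K[\![x,y]\!]/(x,y)^l\;\otimes\;\K[\![z]\!]/(w_2,\ldots,w_{n-1})
\]
for such a sequence.
\end{theo}

The same paper treats non-local algebras. Part (a) below was conjectured by S.~Halperin. It had been proved for homogeneous equations by H.~Kraft and C.~Procesi \cite{KP}, and for local algebras by Schulze. (Halperin's conjecture on derivations of negative weight, for which see \cite{Ma}, is a different statement.)

\begin{theo}[Perepechko, \cite{Per}]\label{global}
Let $S=\K[x_1,\ldots,x_n]/(F_1,\ldots,F_m)$ be finite-dimensional. Then $(\Aut S)^\circ$ is solvable in each of the following cases:
\begin{itemize}
\item[(a)] $m=n$, that is, $S$ is a complete intersection;
\item[(b)] $m<n+l-1$ for some $l\ge2$ such that all the $F_j$ vanish to order at least $l$ at each of their common zeros.
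\end{itemize}
\end{theo}

Another application concerns isolated hypersurface singularities. For $p\in R$, write $J(p)$ for the ideal generated by its partial derivatives.

\begin{theo}[Yau, \cite{Yau}]\label{yau}
If $p\in\mm^2$ and the moduli algebra $A=R/(p,J(p))$ is finite-dimensional, then $\Der A$ is solvable.
\end{theo}

Schulze derived this from Theorem~\ref{criterion} and a theorem of G.~Kempf \cite{Kempf}. Perepechko replaced Kempf's theorem by Theorem~\ref{extremal}.

We give a short proof of these four theorems. Like \cite{Schulze,Per}, we linearize an action of $\ssl_2$ and restrict the relations to the highest weight coordinates. Schulze credits the use of an invariant space of relations to G.~M\"uller \cite{Mueller}. Both earlier proofs then sort these coordinates by weight, apply Krull's height theorem to every member of the resulting flag, match coordinates with relations by induction, and add up the estimates.

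We replace all of this by one substitution (Lemma~\ref{count}). It produces a system of $\dim(I/\mm I)$ equations in $n$ unknowns with an isolated solution, and at least $l-1$ of the equations are redundant. A single application of Krull's theorem gives Theorem~\ref{criterion}, and the same count leads to Theorem~\ref{extremal}. Substituting polynomials with undetermined coefficients is a classical device, familiar from the theorem of Tsen and Lang \cite{Lang}. What is new here is its use in this problem, together with the redundancy.

For Theorem~\ref{yau}, the chain rule takes the place of the splitting lemma used in \cite{Per}. The closing argument with the cubic form is Perepechko's. The passage from local to global algebras is the standard one, as in \cite{Per}.

\section{The solvability criterion}\label{local}

We use the following textbook facts, see \cite{Jac,Mat}. By Levi's theorem, a non-solvable finite-dimensional Lie algebra contains a copy of $\ssl_2=\langle e,f,h\rangle$. Finite-dimensional $\ssl_2$-modules are completely reducible. A simple one has a basis $v,fv,\ldots,f^av$, where $ev=0$ and $hv=av$; here $v$ is a highest weight vector of weight $a\ge0$. Finally, Krull's height theorem gives the following, in the Zariski topology.
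\begin{itemize}
\item[(K)] \emph{A polynomial system with an isolated solution has at least as many equations as unknowns.}
\end{itemize}

\begin{lemma}\label{count}
Give the variables $x_1,\ldots,x_k$ integer weights $a_1,\ldots,a_k\ge0$. Let $g_1,\ldots,g_s$ be polynomials in these variables such that every monomial of $g_j$ has weight $b_j\ge0$ and degree at least $l\ge2$. If the origin is an isolated common zero of the $g_j$, then
\[
\sum_{j=1}^s(b_j+1)-\sum_{i=1}^k(a_i+1)\ \ge\ \sum_{j=1}^s\min(b_j,\,l-1).
\]
\end{lemma}

\begin{proof}
Let $\gamma(t)=(\gamma_1(t),\ldots,\gamma_k(t))$, where $\gamma_i$ is a polynomial of degree at most $a_i$ with unknown coefficients. There are $\sum(a_i+1)$ unknowns. The polynomial $g_j(\gamma(t))$ has degree at most $b_j$ in $t$. Equate its coefficients to zero, \emph{omitting those of $t,\ldots,t^{l-1}$}. This gives $b_j+1-\min(b_j,l-1)$ equations for each $j$. By (K), it suffices to show that $\gamma=0$ is an isolated solution.

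Let $U\subset\K^k$ be an open neighbourhood of the origin containing no other common zero of the $g_j$, and let $\gamma$ be a solution with $\gamma(0)\in U$. The constant terms give $g_j(\gamma(0))=0$ for all $j$, so $\gamma(0)=0$. Then $g_j(\gamma(t))$ is divisible by $t^l$, so the omitted coefficients vanish too. Thus $\gamma(t)$ is a common zero of the $g_j$ for every $t\in\K$. As it lies in $U$ for all but finitely many $t$, we get $\gamma=0$.
\end{proof}

Now let $S=R/I$ be finite-dimensional, with $I\subset\mm^l$ and $l\ge2$, and suppose that $\Der S$ is not solvable. Fix $\ssl_2\subset\Der S$. The maximal ideal $\bar\mm$ of $S$ and its square are stable under $\Aut S$, hence under $\ssl_2$. Choose a submodule complementary to $\bar\mm^2$ in $\bar\mm$. Since $I\subset\mm^2$, a basis of it lifts to a system of coordinates in $R$; let $V$ be their span. Transfer the action to $V$ and extend it to $R$ by derivations. It preserves degrees and commutes with the projection $R\to S$, so $I$ and $\mm I$ are submodules. The action on $V$ is non-trivial, because the image of $V$ generates $S$.

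Take $r$ with $\mm^{r}\subset I$. As $\mm^{r+1}\subset\mm I$, the polynomials of degree at most $r$ in $I$ form a finite-dimensional module that maps onto $I/\mm I$. Choose a submodule $W$ of it that maps isomorphically. By Nakayama's lemma, $W$ generates $I$.

Split $V$ and $W$ into simple modules. Denote their highest weight vectors by $x_1,\ldots,x_k$ and $w_1,\ldots,w_s$, and the weights of these by $a_i$ and $b_j$. Then
\begin{equation}\label{dims}
n=\sum_{i=1}^k(a_i+1),\qquad \dim(I/\mm I)=\sum_{j=1}^s(b_j+1).
\end{equation}
Complete $x_1,\ldots,x_k$ to a system of coordinates by a basis of weight vectors of $fV$. Let $g_j$ be the result of setting these further coordinates to zero in $w_j$. Every monomial of $g_j$ has weight $b_j$ and degree at least $l$. By the Leibniz rule, $fW$ lies in the ideal generated by $fV$. Since $W=\langle w_1,\ldots,w_s\rangle\oplus fW$, we obtain
\[
\K[\![x_1,\ldots,x_k]\!]/(g_1,\ldots,g_s)=R/(I,fV).
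\]
This algebra is finite-dimensional, so the origin is an isolated common zero of the $g_j$. Lemma~\ref{count} and \eqref{dims} give
\begin{equation}\label{main}
\dim(I/\mm I)-n\ \ge\ \sum_{j=1}^s\min(b_j,\,l-1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Suppose that $\Der S$ is not solvable. Some $a_i$ is positive, say $a_1$. The $g_j$ do not all vanish on the $x_1$-axis, so one of them, say $g_1$, contains a monomial $x_1^d$ with $d\ge l$. Then $b_1=da_1\ge l$, and \eqref{main} gives $\dim(I/\mm I)\ge n+l-1$.
\end{proof}

\begin{remark}
A second criterion of \cite{Per} follows from the same choice of coordinates, essentially by the argument given there. Let $I^*$ be the ideal generated by the lowest forms of elements of $I$. The criterion says that $\Der S$ is solvable if, for every $d$, the ideal $I^*$ has at most $d$ minimal generators of degree $d$. Indeed, if $\Der S$ is not solvable, then $I^*$ is $\ssl_2$-stable and has a minimal system of generators that are homogeneous weight vectors. One of them contains a monomial $x_1^d$. So the degree $d$ part of $I^*/\mm I^*$ has a vector of weight $da_1\ge d$, and its dimension exceeds $d$.
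\end{remark}

\section{The extremal case and Yau's theorem}

\begin{proof}[Proof of Theorem~\ref{extremal}]
If $S$ is a tensor product as in the statement, then $\ssl_2$ acts faithfully on the first factor, so $\Der S$ is not solvable.

Conversely, let $S$ be extremal with $\Der S$ non-solvable, and keep the notation of Section~\ref{local}. The left side of \eqref{main} equals $l-1$, and so does the first term on the right. Hence $b_2=\cdots=b_s=0$, and $g_2,\ldots,g_s$ involve only variables of weight zero. When those variables are set to zero, only the equation $g_1=0$ remains. By (K), $x_1$ is therefore the only one of $x_1,\ldots,x_k$ with positive weight. Now \eqref{dims} reads $n=a_1+k$ and $n+l-1=da_1+s$, so
\[
l-1=(d-1)a_1+(s-k).
\]
Here $d\ge l$, $a_1\ge1$, and $s\ge k$ by (K). It follows that $d=l$, $a_1=1$ and $s=k=n-1$.

Thus $V$ has a basis consisting of $x=x_1$, $y=fx_1$ and invariant coordinates $z_1,\ldots,z_{n-2}$. The forms of degree $\nu$ in $x,y$ make up a simple module with highest weight vector $x^\nu$. So every polynomial highest weight vector of weight $\nu$ lies in $x^\nu\K[z]$. In particular, $w_2,\ldots,w_{n-1}\in\K[z]$ and $w_1=x^lu(z)$. Since $g_1$ contains the monomial $x_1^l$, we have $u(0)\ne0$, and $u$ is a unit in $R$. The simple summand of $W$ containing $w_1$ therefore generates the ideal $(x,y)^l$, and
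\[
I=(x,y)^l+(w_2,\ldots,w_{n-1}).
\]
Finally, $w_2,\ldots,w_{n-1}$ are $n-2$ elements generating an ideal of finite codimension in the regular local ring $\K[\![z]\!]$ of dimension $n-2$, so they form a regular sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{yau}]
The ideal $I=(p,J(p))$ does not depend on the coordinates. If $p\notin\mm^3$, a linear change makes $x_1^2$ occur in $p$. By the formal implicit function theorem, $\partial_1p$ then generates the same ideal as $x_1-\varphi$, for some series $\varphi(x_2,\ldots,x_n)$ without constant term. Put $q=p(\varphi,x_2,\ldots,x_n)$. The chain rule gives $\partial_iq=(\partial_ip)(\varphi,x_2,\ldots,x_n)$ for $i\ge2$, whence
\[
A\cong\K[\![x_2,\ldots,x_n]\!]/(q,J(q)).
\]
Repeating this step, we either reach $A=\K$, where there is nothing to prove, or may assume that $p\in\mm^3$.

Then $I\subset\mm^2$ and $\dim(I/\mm I)\le n+1$. Suppose that $\Der A$ is not solvable. By Theorems~\ref{criterion} and~\ref{extremal} with $l=2$, in suitable coordinates $I$ is generated by $x^2,xy,y^2$ and some series in $z$ of order at least two. So the space $Q$ of quadratic parts of elements of $I$ is spanned by $x^2,xy,y^2$ and some forms in $z$.

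On the other hand, $Q$ is spanned by the partial derivatives of the cubic part $c$ of $p$. None of these derivatives can contain a monomial $xz_i$ or $yz_i$, so $c=c_1(x,y)+c_2(z)$. Setting $z=0$, we find that the two forms $\partial_xc_1$ and $\partial_yc_1$ span the three-dimensional space $\langle x^2,xy,y^2\rangle$. This is impossible.
\end{proof}

\section{Non-local algebras and Halperin's conjecture}

\begin{proof}[Proof of Theorem~\ref{global}]
The algebra $S$ is the product of the local algebras $S_P=R_P/(F_1,\ldots,F_m)$, where $P$ runs over the common zeros of the $F_j$ and $R_P$ is the ring of power series centred at $P$. A derivation $D$ kills every idempotent $\varepsilon$, because $(1-2\varepsilon)D\varepsilon=0$ and $(1-2\varepsilon)^2=1$. Hence $\Der S=\bigoplus_P\Der S_P$, and it suffices to treat each $S_P$.

In case (b), Theorem~\ref{criterion} applies directly. In case (a), if some $F_j$ has a non-zero linear part at $P$, take it as a coordinate and factor it out. This removes one variable and one equation. Repeating this step, we reach either $S_P=\K$ or a presentation of $S_P$ with equally many variables and equations, all of order at least two. Then Theorem~\ref{criterion} applies with $l=2$.
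\end{proof}

\end{document}
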